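\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,left=3cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{indentfirst}

\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newtheorem{alg}{Algorithm}

\newcommand{\gp}{\mathbb{P}}
\newcommand{\gr}{\mathbb{R}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\pic}{\mathrm{Pic}}

\title{\bf Algebraic Integrability of Plane Foliations\\ with a Polyhedral Cone of Curves: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galindo and Monserrat proved that the existence of a rational first
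integral of a plane foliation is decidable, and that a primitive one
is computable, when the blow-up of the dicritical points has a
polyhedral cone of curves. We give a short proof of their theorem,
over any algebraically closed field of characteristic zero. The curves
of low degree on the blow-up determine a fiber of the first integral
up to its multiplicity $m$. If they determine a second fiber, $m$ is
bounded by a coprimality argument. If they do not, it is bounded by
reading Darboux's formula modulo $m$.
\end{abstract}

\section{Introduction}

Since the memoirs of Darboux \cite{dar} and Poincar\'e \cite{poi}, it
has been asked how to recognize the polynomial differential equations
in two variables all of whose solutions are algebraic. In present-day
language, one is given a foliation $\cf$ on the projective plane over
an algebraically closed field $k$ of characteristic zero, and must
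either produce a rational first integral or show that there is none.
Galindo and Monserrat \cite{gm1} solved this problem under a
hypothesis on the surface $Z$ that results from blowing up the
dicritical points of $\cf$. The purpose of this paper is to give a
simpler proof of their theorem.

As Poincar\'e knew, the difficulty lies in bounding the degree of the
integral; once a bound is available, efficient algorithms exist
\cite{bccw}. By the examples of Lins Neto \cite{ln}, the degree of
$\cf$ and the analytic types of its singularities do not provide one.
Later work treats foliations with a single dicritical divisor
\cite{gm2} and first integrals of prescribed genus \cite{gm2,gmp}. In
a recent preprint, Huang, Liu and Zhang \cite{hlz} give a decision
procedure for all plane foliations defined over
$\overline{\mathbb{Q}}$. It needs no hypothesis on $Z$, but it relies
on arithmetic tools, among them reduction modulo primes and the
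computation of endomorphisms of abelian varieties. We make no use of
it.

The theorem of \cite{gm1}, which is Theorem \ref{main} below, reads as
follows: {\it if the cone of curves $NE(Z)$ is polyhedral, then, from
a $1$-form defining $\cf$ and the configuration of its dicritical
points, one can decide whether $\cf$ has a rational first integral
and, if so, compute a primitive one.} The cone is not part of the
input, and only linear algebra over $k$ and integer arithmetic are
involved.

The original proof, surveyed in \cite[Sect.~4]{cgm}, has two stages.
The first studies the face of $NE(Z)$ cut out by a fiber in order to
find an ``independent system of algebraic solutions'', which gives the
ray spanned by the class of the fiber. The second locates that class
on the ray. It distinguishes simplicial from non-simplicial faces and,
for the former, uses Kaliman's inequality on reducible fibers
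\cite{kal} and a minimization over sets of divisors of an integer. Our
proof needs none of these steps, nor the Hodge index theorem. They are
replaced by an elementary divisibility statement (Lemma \ref{div}),
applied according to whether one or at least two fibers are made of
curves of low degree (Theorem \ref{bound}).

Several ingredients come from earlier work. Listing effective classes
by degree until the dual cone passes a test is the idea of
\cite[Alg.~3]{gm1}, and the form of the test used here is a known
criterion for effective cones (see Hassett and Tschinkel \cite{ht}).
Darboux's formula is applied to multiple fibers in \cite[Th.~2]{gm1}
and \cite[Sect.~4]{gm2}, and the coprimality of their multiplicities
is classical (cf.\ \cite{poi}). The Cayley--Bacharach argument of
\cite[Lem.~1]{gm1} was already avoided in \cite[Prop.~1]{gm2}. Our
contribution is the use of Darboux's formula as a congruence, and the
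observation that the above alternative then suffices.

Section \ref{UNO} fixes the notation and recalls, with proofs, three
classical facts on pencils. Section \ref{DOS} reduces the class of a
fiber to finitely many possibilities. Section \ref{TRES} contains the
algorithm, the main theorem and two examples.

\section{Preliminaries and notation}\label{UNO}

A foliation $\cf$ of degree $r$ on $\gp^2=\gp^2_k$ is given by a
$1$-form $\Omega=\Omega_1dx+\Omega_2dy+\Omega_3dz$, where the
$\Omega_i$ are forms of degree $r+1$ with no common factor and
$x\Omega_1+y\Omega_2+z\Omega_3=0$. By Seidenberg's theorem
\cite{seid}, there is a minimal sequence of point blow-ups
$Y\rightarrow\gp^2$ after which all the singularities of $\cf$ are
simple, and at most two invariant branches pass through any point of
$Y$. A center $p$ of this sequence is {\it dicritical} if the
exceptional curve of $p$, or of some center infinitely near to $p$, is
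not invariant. We denote by $\cb_\cf=\{p_1,\ldots,p_n\}$ the set of
dicritical centers and by $\pi:Z\rightarrow\gp^2$ its blow-up. Thus
$Y$ dominates $Z$, and the curves contracted by $Y\rightarrow Z$ are
invariant.

The group $\pic(Z)$ has a basis $L^*,E_1^*,\ldots,E_n^*$, given by the
total transforms of a line and of the exceptional curves. The {\it
degree} of a divisor or class $c$ on $Z$ is $c\cdot L^*$; it is
non-negative when $c$ is effective. For $c=eL^*-\sum\mu_iE_i^*$, we
identify $H^0(Z,\co_Z(c))$ with the space
$$
H(c)=\Big\{\mbox{forms $P$ of degree $e$ such that }
\pi^*\mathrm{div}(P)\geq\sum\mu_iE_i^*\Big\}\cup\{0\}.
$$
Written in the charts of the blow-ups, the condition is a system of
linear equations in the coefficients of $P$. So $H(c)$ can be computed
from $\cb_\cf$, and one can decide whether $c$ is effective.

The {\it cone of curves} $NE(Z)\subseteq\pic(Z)\otimes\gr$ is the
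convex cone spanned by the effective classes. It is {\it polyhedral}
if it is finitely generated. The dual of a cone $V$ is
$V^\vee=\{u\mid u\cdot v\geq0\mbox{ for all }v\in V\}$.

A {\it rational first integral} of $\cf$ is a non-constant rational
function $R$ with $dR\wedge\Omega=0$. Assume, for the rest of this
section, that there is one. By the theorems of Bertini and L\"uroth
(see \cite{jou,bccw}), there is then a {\it primitive} one: a quotient
$F/G$ of coprime forms of some degree $d$ such that the general member
of the pencil $\cp=\langle F,G\rangle$ is integral. Every rational
first integral is a rational function of $F/G$, so the primitive ones
are exactly those of least degree.

\begin{pro}\label{classical}
With the above notation, the following statements hold.
\begin{itemize}
\item[(a)] The map $h=(F:G)\circ\pi:Z\rightarrow\gp^1$ is a morphism
with connected fibers, which $\pi_*$ sends to the members of $\cp$.
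The class $D$ of a fiber satisfies $H(D)=\langle F,G\rangle$.

\item[(b)] {\rm (Zariski's lemma)} Let $\sum_{i=1}^\ell e_iC_i$ be a
fiber of $h$, where the $C_i$ are its distinct integral components.
The kernel of the matrix $(C_i\cdot C_j)$ is spanned by
$(e_1,\ldots,e_\ell)$. If the fiber is reducible, that is, if
$\ell\geq2$, then $C_i^2<0$ for all $i$.

\item[(c)] {\rm (Darboux's formula)}
$2d-r-2=\sum_{M}(d-\deg M_{\rm red})$, where $M$ runs over the
members of $\cp$.
\end{itemize}
\end{pro}

\begin{proof}
(a) Infinitely many invariant curves would pass through an
indeterminacy point of $F/G$ on $Y$, so $F/G$ defines a morphism on
$Y$. It is constant on invariant curves, hence on the fibers of
$Y\rightarrow Z$, and therefore descends to $Z$. The fibers of $h$
push forward to the members of $\cp$ because $\pi$ is an isomorphism
over the complement of a finite set. A general fiber contains no
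exceptional curve, so it is integral. By Stein factorization,
$h_*\co_Z=\co_{\gp^1}$ and all fibers are connected
\cite[III.11]{hart}. The projection formula gives
$H^0(Z,h^*\co_{\gp^1}(1))=H^0(\gp^1,\co_{\gp^1}(1))$, which is the
last assertion.

(b) Since each $C_i$ is orthogonal to the fiber, for real $t_i$ one
has
\begin{equation}\label{zar}
\Big(\sum_i t_ie_iC_i\Big)^2=-\sum_{i<j}(t_i-t_j)^2e_ie_j\,C_i\cdot C_j.
\end{equation}
By connectedness, this is negative unless all the $t_i$ are equal.

(c) Write $G\,dF-F\,dG=W\Omega$, where $W$ is a form of degree
$2d-r-2$, and let $P$ be an irreducible form. If $P$ divides no member
of $\cp$, then $F/G$ is non-constant on the curve $P=0$, so
$P\nmid W$. Otherwise, after changing the basis of $\cp$, we have
$F=P^eU$ with $e\geq1$ and $P\nmid GU$. Then
$W\Omega\equiv eP^{e-1}GU\,dP$ modulo $P^e$, so $P$ divides $W$
exactly $e-1$ times. The formula follows by taking degrees.
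\end{proof}

\section{The fibers of a rational first integral}\label{DOS}

We begin with the divisibility statement on which the proof rests.

\begin{lem}\label{div}
Assume that $\cf$ has a rational first integral. Let $f^m$, $m\geq1$,
be a member of $\cp$ and set $s=\deg f_{\rm red}$.
\begin{itemize}
\item[(a)] If $g^{m'}$ is another member, then $\gcd(m,m')=1$ and $m$
divides $\deg g$.
\item[(b)] If all the other members are powers of irreducible forms,
then $r+2-s$ is a non-zero multiple of $m$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If an integer $q>1$ divided $m$ and $m'$, every member of $\cp$
would have the form $\alpha u^q+\beta v^q$ and would split into $q$
factors. So $\gcd(m,m')=1$, and the equality $m\deg f=m'\deg g$ shows
that $m$ divides $\deg g$.

(b) Let $g_1^{m_1},\ldots,g_t^{m_t}$ be the non-reduced members other
than $f^m$, with $t\geq0$, $g_i$ irreducible and $m_i\geq2$. Darboux's
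formula reads
$$
r+2-s\;=\;d-\sum_{i=1}^t(d-\deg g_i)\;=\;
d\,\Big(1-\sum_{i=1}^t\Big(1-\frac1{m_i}\Big)\Big).
$$
By (a), $m$ divides the middle expression. Each term $1-1/m_i$ lies in
$[1/2,1)$, so the last expression can vanish only if $t=2$ and
$m_1=m_2=2$. This is excluded by (a), applied to $g_1^{m_1}$ and
$g_2^{m_2}$.
\end{proof}

The next objects depend only on $Z$, and make sense whether or not
$\cf$ has a first integral.

\begin{de}\label{sets}
For an integer $\delta\geq1$, let $\ce_\delta$ be the finite set
consisting of the classes of the integral curves contracted by $\pi$
and of the effective classes $eL^*-\sum\mu_iE_i^*$ with
$1\leq e\leq\delta$ and $0\leq\mu_i\leq e$. Let $V_\delta$ be the
convex cone that it spans.

Consider the subsets $\{c_1,\ldots,c_\ell\}\subseteq\ce_\delta$ for
which the kernel of the matrix $(c_i\cdot c_j)$ is a line spanned by a
vector $(\lambda_1,\ldots,\lambda_\ell)$ of positive integers, taken
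with greatest common divisor $1$. We denote by $\ca_\delta$ the finite
set of the resulting classes $\sum\lambda_ic_i$, and by $a_\delta$ the
largest of their degrees ($a_\delta=0$ if $\ca_\delta$ is empty).
\end{de}

The multiplicities of a plane curve do not exceed its degree, so
$\ce_\delta$ contains the class of every integral curve on $Z$ of
degree at most $\delta$.

\begin{lem}\label{cone}
(a) If $NE(Z)$ is polyhedral, then $V_\delta^\vee\subseteq V_\delta$
for some $\delta$.

(b) If $V_\delta^\vee\subseteq V_\delta$, then every integral curve
$C$ on $Z$ with $C^2<0$ has degree at most $\delta$.
\end{lem}

\begin{proof}
(a) The cone $NE(Z)$ is spanned by finitely many classes of integral
curves, so it equals $V_\delta$ for large $\delta$. Then
$V_\delta^\vee$ is the nef cone, which is the closure of the ample
cone \cite{kle} and hence lies in the closed cone $NE(Z)$.

(b) An integral curve $C$ of degree greater than $\delta$ is not a
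component of any effective divisor of degree at most $\delta$. So its
class belongs to $V_\delta^\vee$, hence also to $V_\delta$, and
$C^2\geq0$.
\end{proof}

\begin{teo}\label{bound}
Assume that $\cf$ has a rational first integral and that
$V_\delta^\vee\subseteq V_\delta$. Then $D=mA$ for some
$A\in\ca_\delta$ and some positive integer $m\leq\max(a_\delta,r+1)$.
In particular, $d\leq a_\delta\max(a_\delta,r+1)$.
\end{teo}

\begin{proof}
Call a fiber of $h$ {\it small} if all its integral components have
degree at most $\delta$. By Proposition \ref{classical}(b) and Lemma
\ref{cone}(b), every reducible fiber is small.

There is at least one small fiber. Indeed, $D$ is nef, so it lies in
$V_\delta^\vee\subseteq V_\delta$ and is a non-negative combination of
the classes in $\ce_\delta$. As $D\neq0$ and $D^2=0$, one of these
classes $c$ has $D\cdot c=0$. Any integral component of an effective
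divisor of class $c$ then lies in a fiber and has degree at most
$\delta$. That fiber is small, whether it is reducible or not.

Let $\sum e_iC_i$ be any small fiber, let $m=\gcd(e_i)$, and let $A$
be the class of $\sum(e_i/m)C_i$. The classes of the $C_i$ belong to
$\ce_\delta$, and they are distinct because $C_i^2<0\leq C_i\cdot C_j$
for $i\neq j$. By Proposition \ref{classical}(b), $A\in\ca_\delta$.
Thus $D=mA$, and the corresponding member of $\cp$ is $f^m$ with
$\deg f=\deg A\leq a_\delta$. We fix one small fiber and bound its
integer $m$.

If there is a second small fiber, it gives in the same way a member
$g^{m'}$ with $\deg g\leq a_\delta$. Then $m\leq a_\delta$ by Lemma
\ref{div}(a).

If there is none, all the other fibers have irreducible support, so
all the other members of $\cp$ are powers of irreducible forms. Since
$1\leq s=\deg f_{\rm red}\leq a_\delta$, Lemma \ref{div}(b) gives
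$m\leq|r+2-s|\leq\max(a_\delta,r+1)$.
\end{proof}

\begin{rem}
Lemma \ref{div} also covers the situation of \cite[Th.~2(b)]{gm1},
where polyhedrality is not assumed. There $\cf$ has a rational first
integral, and one is given $n$ invariant integral curves $C_i$ on $Z$,
with linearly independent classes, and a divisor $A=\sum\lambda_iC_i$
with $A^2=0$, the $\lambda_i$ being positive integers with greatest
common divisor $1$. By (\ref{zar}), $A$ is a combination of whole
fibers, and by linear independence only one fiber occurs. So $mA$ is a
fiber for some integer $m$. The $C_i$ span $D^\perp$, so the
components of the other fibers have classes proportional to $D$, and
none of those fibers is reducible. Hence $m$ divides the non-zero
integer $r+2-\sum\deg C_i$.
\end{rem}

\section{Deciding algebraic integrability. Algorithm and examples}
\label{TRES}

Now let $\cf$ be an arbitrary foliation of degree $r$ on $\gp^2$.
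Theorem \ref{bound} leaves finitely many candidates for $D$, and it
only remains to try them.

\begin{alg}\label{alg}
$\;$

\noindent{\it Input:} The $1$-form $\Omega$ and the configuration
$\cb_\cf$.

\noindent{\it Output:} A primitive rational first integral of $\cf$,
or ``none''.
\begin{itemize}
\item[1.] Compute $\ce_\delta$ for $\delta=1,2,\ldots$, until
$V_\delta^\vee\subseteq V_\delta$.

\item[2.] List the classes $mA$, with $A\in\ca_\delta$ and
$1\leq m\leq\max(a_\delta,r+1)$, in order of non-decreasing degree.

\item[3.] For each class $c$ of the list in turn, compute $H(c)$. If
it has a basis of two elements $F',G'$ and
$d(F'/G')\wedge\Omega=0$, return $F'/G'$ and stop.

\item[4.] Return ``none''.
\end{itemize}
\end{alg}

\begin{teo}[Galindo--Monserrat]\label{main}
Let $\cf$ be a foliation on the projective plane over an algebraically
closed field $k$ of characteristic zero such that $NE(Z)$ is
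polyhedral. Then one can decide, from $\Omega$ and $\cb_\cf$, whether
$\cf$ has a rational first integral, and compute a primitive one when
it does. Algorithm \ref{alg} achieves this using only field operations
and equality tests in $k$, and integer arithmetic.
\end{teo}

\begin{proof}
The spaces $H(c)$, and with them the sets $\ce_\delta$, are found by
solving linear systems over $k$. The set $\ca_\delta$ is found by
solving linear systems over $\mathbb{Q}$. Fourier--Motzkin elimination
gives integral generators $u_1,\ldots,u_N$ of $V_\delta^\vee$ and,
since $V_\delta=(V_\delta^\vee)^\vee$, the inclusion in Step 1 holds
exactly when $u_i\cdot u_j\geq0$ for all $i,j$. Step 1 ends by Lemma
\ref{cone}(a), and the remaining steps are finite.

A function returned in Step 3 is non-constant and is therefore a
rational first integral. So, if $\cf$ has none, the output is
``none''. If $\cf$ has one, then $D$ is in the list by Theorem
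\ref{bound}, and it passes the test of Step 3 by Proposition
\ref{classical}(a). Hence the algorithm returns a rational first
integral of degree at most $d$, which is necessarily primitive.
\end{proof}

\begin{rem}
Polyhedrality is used only to make Step 1 end, so it need not be known
beforehand: any answer the algorithm gives is correct. We have stated
the algorithm so as to keep its proof short, and we do not claim that
it is faster than that of \cite{gm1}. In practice, one may omit from
Definition \ref{sets} any subset known not to consist of classes of
invariant integral curves, since the proof of Theorem \ref{bound} uses
no others.
\end{rem}

We close with one example of each case in the proof of Theorem
\ref{bound}.

\begin{exa}
Consider the foliation of degree $2$, taken from \cite[Ex.~5]{gm1},
given by
$$
\Omega=z(z^2-y^2)\,dx+z(x^2-z^2)\,dy+(xy^2-xz^2-x^2y+yz^2)\,dz.
$$
Its dicritical points are $(1:0:0)$, $(0:1:0)$, $(1:1:1)$ and
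$(1:1:-1)$. So $Z$ is the del Pezzo surface of degree $5$, whose cone
of curves is spanned by its ten lines, and Step 1 ends with
$\delta=1$. The classes $L^*-E_1^*-E_2^*$ and $L^*-E_3^*-E_4^*$ have
intersection matrix
$\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$, so
their sum $A$ belongs to $\ca_1$. The space $H(A)$ is spanned by
$(x+z)(z-y)$ and $z(y-x)$, whose quotient is a primitive first
integral. There are three small fibers, and $m=1$.
\end{exa}

\begin{exa}
The multiples in Step 2 cannot be left out. Put $P=x^2y$, $Q=y^2z$,
$R=z^2x$, and let $\cf$ be the foliation with first integral $F/G$,
where
$$
F=P^2+Q^2+R^2-2(PQ+QR+RP),\qquad G=(xyz)^2.
$$
The base points of this pencil form a chain of three double points
over each vertex of the triangle $xyz=0$. For instance, setting $z=1$
and $x=y^2w$ and dividing by $y^4$ turns $F$ and $G$ into
$(w-1)^2+O(y^3)$ and $w^2y^2$. The only cubic through the nine points
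is $xyz=0$, so this is a Halphen pencil of index $2$ and $F/G$ is
primitive.

The fiber defined by $G$ is $2A$, where $A$ is a cycle of nine
$(-2)$-curves. Their classes span $D^\perp$, and such a rational
elliptic surface has a polyhedral cone of curves \cite{nik}. The other
fibers are integral, and Darboux's formula gives $r=7$. Here $D=2A$,
and $m=2$ divides $r+2-s=6$, as Lemma \ref{div}(b) requires.
\end{exa}

\end{document}
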